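\documentclass{llncs}
\usepackage{amssymb,amsmath,tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\etal}{\emph{et~al.}}
\renewcommand{\paragraph}[1]{\smallskip\noindent{\bf\sffamily #1.}}

\title{Tight Lipschitz Extensions Are Not Unique}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
A Lipschitz map from the boundary of a domain in $\R^n$ to $\R^m$ usually has many extensions with the smallest Lipschitz constant. To single out one of them, Sheffield and Smart introduced \emph{tight} extensions. They proved that these are unique on finite graphs and left the Euclidean case open. We show that uniqueness fails for all $n,m\ge 2$: already a $C^1$ map from the unit circle to the plane can have a continuum of tight $C^1$ extensions to the disk. We also show that the two stronger notions of optimality suggested in their paper fail in the opposite way. For these, an optimal extension need not exist, even for real-analytic scalar data on a ball.
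\end{abstract}

\section{Introduction}\label{sec:introduction}

Extending a map from the boundary of a domain to its interior is a basic task in analysis, and the Lipschitz constant is a natural way to grade the result. Let $U\subset\R^n$ be bounded and open. By Kirszbraun's theorem~\cite{Kirszbraun}, every Lipschitz map $g:\partial U\to\R^m$ extends to $\overline U$ with the same constant. But this constant records only the worst stretch, so an optimal extension can be wasteful everywhere else. Aronsson~\cite{Aronsson67} therefore asked for optimality on every open subset of $U$. For $m=1$, Jensen~\cite{Jensen} proved that exactly one extension is \emph{absolutely minimizing} in this sense.

For $m\ge2$ this condition no longer determines the extension. Sheffield and Smart~\cite{SS} ask whether there is nevertheless a canonical optimal extension, and they propose \emph{tight} extensions as the candidate. Informally, an extension is tight if its stretch cannot be lowered at some level without being raised at an equal or higher level. On a finite graph exactly one extension is tight. They leave open whether tightness gives existence and uniqueness on Euclidean domains, and they raise the same question for two stronger notions~\cite[Section~1.4]{SS}. Section~\ref{sec:prelims} contains the definitions.

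\paragraph{Results}
We show that none of the three notions always determines a canonical extension. In Section~\ref{sec:tight} we prove that, for all $n,m\ge2$, there are boundary data with a continuum of tight extensions. These extensions are $C^1$ and coincide near the boundary. They are built from solutions of a linear heat equation, which we construct in Section~\ref{sec:profiles}. In Section~\ref{sec:measure} we prove that for the two stronger notions existence fails, for all $n\ge2$ and $m\ge1$. We do not decide whether a tight extension always exists.

Our approach has a parallel in the locally correct Fr\'echet matchings of Buchin \etal~\cite{BBMS}. They find a minimal \emph{realizing set} of concurrent events at the largest distance, fix the matching there, and recurse on what remains. Optimality follows because the realizing set cannot be avoided, and any minimal realizing set will do. We borrow their term and also argue level by level, but with a continuum of levels. At each level the realizing set is a curved octagon, and Gr\"onwall's inequality takes the place of induction. Non-uniqueness comes from a free choice in how the eight concurrent sides move on to the next level.

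\paragraph{Related work}
The closest work is that of Sheffield and Smart~\cite{SS}. Their proof for finite graphs also treats the steepest part first. They show that uniqueness can fail on an infinite graph, and on a length space made from it, by chaining infinitely many gadgets that amplify small perturbations~\cite[Section~2.2]{SS}. Our mechanism is different. On Euclidean domains they characterize tightness for analytic maps and for smooth maps with a unique direction of largest stretch. In the plane they call tight maps of the second kind \emph{fans}. Our maps consist of eight fans, glued along curves on which the derivative is conformal.

Naor and Sheffield~\cite{NS} study absolutely minimizing extensions with values in trees, and Hirn and Le Gruyer~\cite{HL} construct approximate ones in a general setting. Katzourakis~\cite{Katz} and Katzourakis and Shaw~\cite{KS} prove non-uniqueness for the $\infty$-Laplace system. That system belongs to the Frobenius norm of the derivative, so their results do not concern tightness.

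We borrow two further ideas. Planar $\infty$-harmonic functions can be obtained from a linear parabolic equation by the hodograph method (see Aronsson~\cite{Aronsson68}); geometrically, their streamlines move by inverse curvature flow (see Moser~\cite{Moser}). The weighted sum in Lemma~\ref{lem:pinned} is a version of the stress argument for cable frameworks (see Connelly~\cite{Connelly}).

\section{Preliminaries}\label{sec:prelims}

\paragraph{Extensions}
Throughout, $U\subset\R^n$ is bounded and open. An \emph{extension} of $g:\partial U\to\R^m$ is a Lipschitz map $u:\overline U\to\R^m$ that equals $g$ on $\partial U$. We write $\Lip(u,X)$ for the Lipschitz constant of $u$ on a set $X$. The \emph{stretch} of $u$ at $x\in U$ is
\[ Lu(x)=\inf_{r>0}\Lip\bigl(u,U\cap B_r(x)\bigr). \]
Matrices carry the operator norm, so $Lu=|Du|$ if $u$ is $C^1$.

An extension is \emph{absolutely minimizing} if $\Lip(u,V)=\Lip(u,\partial V)$ for every open $V\subseteq U$. We use the following result~\cite{Jensen,CEG}. For $m=1$, every Lipschitz $g$ has exactly one absolutely minimizing extension, namely the unique viscosity solution of $\sum_{j,k}u_{x_j}u_{x_k}u_{x_jx_k}=0$ with boundary values $g$. In particular, an extension that is a $C^2$ solution of this equation is the absolutely minimizing one.

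\paragraph{Tight extensions}
Let $u$ and $v$ be extensions of the same map. Following~\cite{SS}, we call $v$ \emph{tighter} than $u$ if
\[ \sup\{Lu(x): Lv(x)<Lu(x)\}\;>\;\sup\{Lv(x): Lv(x)>Lu(x)\}, \]
where $\sup\emptyset=0$. An extension is \emph{tight} if no extension is tighter.

\paragraph{Stronger notions}
Let $M_u(\lambda)$ be the Lebesgue measure of $\{x\in U:|Du(x)|\ge\lambda\}$. We call $v$ \emph{measure-tighter} than $u$ if there is an $s>0$ such that $M_v(s)<M_u(s)$ and $M_v(\lambda)\le M_u(\lambda)$ for all $\lambda\ge s$. We call $v$ \emph{power-tighter} than $u$ if $\int_U|Dv|^p<\int_U|Du|^p$ for all sufficiently large $p$. An extension is \emph{measure-tight} (\emph{power-tight}) if no extension is measure-tighter (power-tighter). Both notions appear in~\cite{SS}, where the first is attributed to Jensen and the second has no name.

\section{Non-uniqueness of tight extensions}\label{sec:tight}

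We prove tightness through a rigidity property: the part of the map above any level cannot be moved without raising the stretch somewhere on that part.

\begin{definition}[Pinned map]\label{def:pinned}
A Lipschitz map $u:\overline U\to\R^m$ is \emph{pinned} on $U$ if the following holds for every $\lambda>0$. If an extension $v$ of $u|_{\partial U}$ satisfies $Lv\le Lu$ on $\{x\in U:Lu(x)>\lambda\}$, then $v=u$ on this set.
\end{definition}

\begin{lemma}\label{lem:pinnedtight}
If $u$ is $C^1$ and pinned on $U$, then $u$ is tight.
\end{lemma}
\begin{proof}
Suppose that $v$ is tighter than $u$. Then there are $x_0\in U$ and $\lambda>0$ with $Lv(x_0)<Lu(x_0)$ and $Lu(x_0)>\lambda>\sup\{Lv:Lv>Lu\}$. The last inequality excludes points with $Lv>Lu>\lambda$. Hence $Lv\le Lu$ on $\{Lu>\lambda\}$, and so $v=u$ on this set. The set is open and contains $x_0$. This gives $Lv(x_0)=Lu(x_0)$, a contradiction. \qed
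\end{proof}

On a finite graph only one extension of given data is tight. Our main theorem shows that Euclidean domains behave differently.

\begin{theorem}\label{thm:main}
For all $n,m\ge2$ there are a bounded connected open set $U\subset\R^n$ with smooth boundary and a $C^1$ map $g:\partial U\to\R^m$ that has a continuum of tight extensions. These extensions are $C^1$ and coincide near $\partial U$. For $n=2$ the set $U$ is the unit disk.
\end{theorem}

We identify $\R^2$ with $\Cx$, and also with the first two coordinates of $\R^m$. The real inner product is denoted by $\langle\cdot,\cdot\rangle$. We fill the punctured plane with curved octagons and wrap each of them twice around a rectangle (see Fig.~\ref{fig:map}).

\begin{figure}[t]
\centering
\begin{tikzpicture}
  \foreach \j in {0,...,7}{
    \draw[dashed] (0,0) -- ({22.5+45*\j}:2.1);
    \foreach \s in {0.55,0.9,1.25,1.6}{
      \draw[rotate={45*\j},scale=\s,domain=-22.5:22.5,samples=15,variable=\x]
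        plot ({cos(\x)*cos(1.4985*\x)+1.4985*sin(\x)*sin(1.4985*\x)},
              {1.4985*cos(\x)*sin(1.4985*\x)-sin(\x)*cos(1.4985*\x)});
    }
  }
  \draw[->] (2.5,0) -- node[above] {$u_0$} (3.7,0);
  \begin{scope}[xshift=5.9cm]
    \foreach \h in {0.22,0.53,0.96,1.5}{\draw (-\h,-\h) rectangle (\h,\h);}
    \draw[dashed] (-1.75,-1.75) -- (1.75,1.75) (-1.75,1.75) -- (1.75,-1.75);
  \end{scope}
\end{tikzpicture}
\caption{The map for $b=0$. The stretch is constant on each octagon and decreases toward the center. It is attained along the sides (solid) and along the ties (dashed).}
\label{fig:map}
\end{figure}

\paragraph{Profiles}
Let $\ell=\pi/8$ and $\omega=e^{i\pi/4}$. The function $k\tan(k\ell)$ increases on $[0,4)$, is less than $1$ at $k=1$, and equals $2$ at $k=2$. We define $\kappa\in(1,2)$ and $\varphi$ by
\[ \kappa\tan(\kappa\ell)=1,\qquad \varphi(\theta)=\tfrac12\cos(\kappa\theta). \]
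The free choice in our construction is a smooth function $b:\R\to(-\ell,\ell)$ with support in $(0,1)$. For integer $j$ we set $\ell_j(t)=\ell+(-1)^jb(t)$. Since $\ell_j+\ell_{j+1}=\pi/4$, we have
\begin{equation}\label{eq:angle}
 \omega\, e^{i\ell_{j+1}}=i\,e^{-i\ell_j}.
\end{equation}

\begin{definition}[Profile]\label{def:profile}
A \emph{profile} for $b$ consists of real $C^4$ functions $q_j=q_{j+2}$ on the strips $\Sigma_j=\{(\theta,t)\in\R^2:|\theta|\le\ell_j(t)\}$. They are even in $\theta$ and, with $w_j=-q_j-\partial_\theta^2q_j$, satisfy the following.
\begin{description}
\item[(P1)] $\partial_tq_j=\partial_\theta^2q_j$.
\item[(P2)] $\partial_\theta q_j(\ell_j(t),t)=-q_{j+1}(\ell_{j+1}(t),t)$.
\item[(P3)] $q_j(\theta,t)=e^{-\kappa^2t}\varphi(\theta)$ for $t\le0$.
\item[(P4)] Both $e^{\kappa^2t}q_j$ and $e^{\kappa^2t}w_j$ lie between two positive constants, and $\partial_\theta^2w_j<0$.
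\end{description}
\end{definition}

For $b=0$, the formula in (P3) gives a profile for all $t$. Theorem~\ref{thm:profiles} in Section~\ref{sec:profiles} shows that a continuum of functions $b$ have a profile. For now we fix one such $b$ and a profile for it. Let $a_j(t)=w_j(\ell_j(t),t)$. Since $w_j$ is positive, even and concave in $\theta$, we have
\begin{equation}\label{eq:aw}
 0<a_j(t)\le w_j(\theta,t).
\end{equation}

\paragraph{Octagons}
We define $z_j:\Sigma_j\to\Cx$ by
\[ z_j(\theta,t)=e^t\nu_j\,(q_j-i\,\partial_\theta q_j),\qquad\text{where }\nu_j=\omega^je^{-i\theta}. \]
This depends only on $j$ modulo $8$. Differentiating and using (P1) gives
\begin{equation}\label{eq:dz}
 \partial_\theta z_j=e^t\nu_j\, i\,w_j,\qquad
 \partial_t z_j=e^t\nu_j\,(-w_j+i\,\partial_\theta w_j).
\end{equation}
We call the curve $z_j(\cdot,t)$ a \emph{side}. It has unit tangent $i\nu_j$ and unit normal $\nu_j$. Write $Q_j=q_j(\ell_j(t),t)$. By (P2), evenness and~\eqref{eq:angle},
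\[ z_{j+1}(-\ell_{j+1},t)=\omega^{j+1}e^{t+i\ell_{j+1}}(Q_{j+1}-iQ_j)
   =\omega^je^{t-i\ell_j}(Q_j+iQ_{j+1})=z_j(\ell_j,t). \]
So sides $j$ and $j+1$ meet in a \emph{corner} $c_j(t)$, where by~\eqref{eq:angle} the tangent turns by $\pi/2$. The eight sides form a closed curve, the \emph{octagon} $\Gamma_t$. We call the curve $t\mapsto c_j(t)$ a \emph{tie} and the set $z_j(\Sigma_j)$ a \emph{sector}.

\begin{lemma}\label{lem:octagons}
The octagons are Jordan curves that partition $\Cx\setminus\{0\}$. They tend uniformly to $0$ as $t\to\infty$ and to $\infty$ as $t\to-\infty$. Those with $t\le0$ cover $\{|x|\ge\kappa/2\}$. Each $z_j$ is a $C^1$ diffeomorphism onto its sector, and different sectors meet only along ties.
\end{lemma}
\begin{proof}
As $q_j>0$, a continuous argument of $z_j$ is $j\pi/4-\theta-\arctan(\partial_\theta q_j/q_j)$. Its $\theta$-derivative is $q_jw_j/(q_j^2+(\partial_\theta q_j)^2)>0$. The expressions for $j$ and $j+1$ agree at $c_j$, because $\arctan(Q_{j+1}/Q_j)+\arctan(Q_j/Q_{j+1})=\pi/2$. Hence the argument increases strictly along $\Gamma_t$, by $2\pi$ in total. Thus $\Gamma_t$ is a polar graph $\{R(\alpha,t)e^{i\alpha}\}$.

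The function $R$ is continuous, and it is $C^1$ on each closed region between consecutive $C^1$ curves $\alpha=\arg c_j(t)$. In particular it is locally Lipschitz. Inside such a region, differentiate $z_j=Re^{i\alpha}$ with respect to $t$ at fixed $\alpha$ and take the inner product with $\nu_j$. By~\eqref{eq:dz} this gives $\partial_t\log R=-w_j/q_j$, which by (P4) is at most a constant $-\delta<0$. So $\log R(\alpha,t)+\delta t$ is non-increasing in $t$ for almost every $\alpha$, and by continuity for every $\alpha$. This proves the first two claims. The third follows since $R(\alpha,0)\le\kappa/2$ by (P3). Finally, $z_j$ is injective by the above, and its Jacobian has absolute value $e^{2t}w_j^2\neq0$ by~\eqref{eq:dz}. \qed
\end{proof}

\paragraph{The map}
Let $s_j(\theta,t)=\int_0^\theta w_j(\theta',t)\,d\theta'$ and $h_j(t)=s_j(\ell_j(t),t)$. We define $u_b(0)=0$ and
\begin{equation}\label{eq:map}
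 u_b(z_j(\theta,t))=i^j\bigl(h_{j+1}(t)+i\,s_j(\theta,t)\bigr).
\end{equation}
At the corner $c_j(t)$, the formulas for $j$ and $j+1$ both give
\[ P_j(t)=i^j\bigl(h_{j+1}(t)+i\,h_j(t)\bigr). \]
So $u_b:\Cx\to\Cx$ is well defined. It maps side $j$ onto the segment from $P_{j-1}$ to $P_j$, which has direction $i^{j+1}$ and length $2h_j$. The next lemma shows that the stretch is attained along the ties as well as along the sides.

\begin{lemma}\label{lem:stretch}
The map $u_b$ is $C^1$, with $Lu_b=e^{-t}$ on $\Gamma_t$ and $Lu_b(0)=0$. Moreover,
\begin{equation}\label{eq:tie}
 P_j'=-i^j(a_j+i\,a_{j+1})\qquad\text{and}\qquad |P_j'|=e^{-t}|c_j'|.
\end{equation}
\end{lemma}
\begin{proof}
The function $w_j$ is even and solves the heat equation, so $\partial_ts_j=\partial_\theta w_j$. Hence $h_j'=\partial_\theta w_j(\ell_j,t)+\ell_j'a_j$. We use~\eqref{eq:dz} to differentiate $c_j(t)$ as an endpoint of each of its two sides:
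\[ c_j'=\omega^je^{t-i\ell_j}(-a_j+i\,h_j')=\omega^{j+1}e^{t+i\ell_{j+1}}(-a_{j+1}-i\,h_{j+1}'). \]
By~\eqref{eq:angle} this means $-a_j+ih_j'=h_{j+1}'-ia_{j+1}$. Thus $h_{j+1}'=-a_j$ and $h_j'=-a_{j+1}$, which proves~\eqref{eq:tie}.

The right-hand side of~\eqref{eq:map} therefore has $\theta$-derivative $i^{j+1}w_j$ and $t$-derivative $i^j(-a_j+i\,\partial_\theta w_j)$. Comparing with~\eqref{eq:dz}, we find that on sector $j$
\[ Du_b(i\nu_j)=e^{-t}\,i^{j+1},\qquad Du_b(\nu_j)=e^{-t}\,\frac{a_j}{w_j}\,i^j. \]
These two vectors are orthogonal, so~\eqref{eq:aw} gives $|Du_b|=e^{-t}$.

At both ends of a side we have $a_j=w_j$. Hence at $c_j(t)$ the derivative from sector $j$ is multiplication by $e^{-t}\omega^je^{i\ell_j}$, and the derivative from sector $j+1$ is multiplication by $e^{-t}\omega^{j+1}e^{-i\ell_{j+1}}$. These numbers are equal, so $u_b$ is $C^1$ on $\Cx\setminus\{0\}$. As $x\to0$ we have $t\to\infty$. Then $u_b(x)\to0$ by (P4), and $Du_b(x)\to0$. So $u_b$ is $C^1$ on $\Cx$, with $Du_b(0)=0$. \qed
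\end{proof}

\paragraph{Realizing sets}
The octagon $\Gamma_t$ is the set that realizes the stretch $e^{-t}$. We show that it cannot move once the octagons before it are fixed. Informally, the sides are taut and keep the corners of the rectangle from moving outward. The ties are taut too, and keep the corners from moving inward.

\begin{lemma}\label{lem:pinned}
For every $m\ge2$, the map $u_b:\Cx\to\R^m$ is pinned on every bounded open set $U\subset\Cx$.
\end{lemma}
\begin{proof}
Write $u=u_b$, and let $\lambda$ and $v$ be as in Definition~\ref{def:pinned}. Set $v=u$ outside $\overline U$. Then $v-u$ is Lipschitz on $\Cx$. Every $C^1$ curve $\gamma$ in $\{Lu>\lambda\}$ satisfies
\begin{equation}\label{eq:speed}
 |(v\circ\gamma)'|\le Lu(\gamma)\,|\gamma'|\qquad\text{almost everywhere.}
\end{equation}
Where $\gamma$ lies in $U$, this follows from $Lv\le Lu$. On the remaining set of parameters $(v-u)\circ\gamma$ vanishes, and hence so does its derivative almost everywhere.

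From now on let $t<-\log\lambda$. The octagons with these parameters make up $\{Lu>\lambda\}$. We define the \emph{displacement} of corner $j$ and the \emph{slack} of side $j$ by
\[ d_j(t)=v(c_j(t))-P_j(t),\qquad \sigma_j(t)=\langle d_{j-1}(t)-d_j(t),\,i^{j+1}\rangle. \]
Both are locally Lipschitz in $t$. By~\eqref{eq:speed} and~\eqref{eq:dz}, $v$ maps side $j$ to a curve of length at most $\int_{-\ell_j}^{\ell_j}w_j\,d\theta=2h_j$. Therefore
\[ \sigma_j=2h_j-\langle v(c_j)-v(c_{j-1}),\,i^{j+1}\rangle\ge0. \]

Along a tie, \eqref{eq:speed} and~\eqref{eq:tie} give $|P_j'+d_j'|\le|P_j'|$, that is, $\langle P_j',d_j'\rangle\le-\frac12|d_j'|^2$ for almost every $t$. By~\eqref{eq:tie}, and since $a_j=a_{j+2}$ and $i^j=-i^{j+2}$,
\[ \langle P_j',d_j'\rangle=a_{j+2}\langle d_j',i^{j+2}\rangle-a_{j+1}\langle d_j',i^{j+1}\rangle. \]
We sum over $j$ modulo $8$ and shift the index in the first term. This yields
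\begin{equation}\label{eq:stress}
 \sum_j a_{j+1}\,\sigma_j'\le-\frac12\sum_j|d_j'|^2\qquad\text{for almost every }t.
\end{equation}

Let $E=\sum_ja_{j+1}\sigma_j\ge0$. By Lemma~\ref{lem:octagons}, $\Gamma_t$ lies outside $\overline U$ for all sufficiently negative $t$, and then all $d_j$ and $E$ vanish. The functions $a_j$ are positive and $C^1$, so on any compact interval $|a_j'|\le Ca_j$ for some constant $C$. From~\eqref{eq:stress} and $\sigma_j\ge0$ we obtain
\[ E'\le\sum_ja_{j+1}'\sigma_j\le CE \]
almost everywhere on that interval. Gr\"onwall's inequality gives $E=0$ for all $t<-\log\lambda$. Hence all $\sigma_j$ vanish. Now~\eqref{eq:stress} gives $d_j'=0$ almost everywhere, and so $d_j=0$.

It remains to consider a point $x=z_j(\theta,t)$ on a side. By~\eqref{eq:speed}, $v(x)$ is within distance $h_j+s_j$ of $P_{j-1}$ and within distance $h_j-s_j$ of $P_j$. Since $|P_j-P_{j-1}|=2h_j$, only one point of $\R^m$ has both properties, and this point is $u(x)$. \qed
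\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $b$ range over the functions provided by Theorem~\ref{thm:profiles}. First let $n=2$ and let $U$ be the unit disk $D$. For $t\le0$, neither $z_j$ nor the right-hand side of~\eqref{eq:map} depends on $b$. By Lemma~\ref{lem:octagons}, the maps $u_b$ thus coincide on $\{|x|\ge\kappa/2\}$, which is a neighborhood of $\partial D$. They are $C^1$ by Lemma~\ref{lem:stretch} and tight by Lemmas~\ref{lem:pinnedtight} and~\ref{lem:pinned}.

The map $u_b$ determines $\Gamma_t=\{Lu_b=e^{-t}\}$ and its eight corners. Along the side that crosses the positive real axis, the tangent turns by $2\ell+2b(t)$. So $u_b$ determines $b$. As the maps agree outside $D$, they are pairwise distinct on $D$.

Now let $n\ge3$. For $x=(x_1,x')\in\R\times\R^{n-1}$ set $\Pi(x)=x_1+i(|x'|-2)$, and let $U$ be the solid torus $\Pi^{-1}(D)$. The maps $u_b\circ\Pi$ are $C^1$ near $\overline U$, are pairwise distinct on $U$, and coincide near $\partial U$. Since $D\Pi$ has orthonormal rows, $L(u_b\circ\Pi)=(Lu_b)\circ\Pi$. For a unit vector $\xi\in\R^{n-1}$, the map $\iota_\xi(z)=(\operatorname{Re}z,\,(2+\operatorname{Im}z)\,\xi)$ embeds $\overline D$ isometrically in $\overline U$. It maps $D$ into $U$ and $\partial D$ into $\partial U$, and $\Pi\circ\iota_\xi$ is the identity. If $v$ satisfies the hypothesis of Definition~\ref{def:pinned} for $u_b\circ\Pi$, then $v\circ\iota_\xi$ satisfies it for $u_b$. The disks $\iota_\xi(D)$ cover $U$, so $u_b\circ\Pi$ is pinned by Lemma~\ref{lem:pinned} and tight by Lemma~\ref{lem:pinnedtight}. \qed
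\end{proof}

\section{Constructing profiles}\label{sec:profiles}

Once $b$ is given, conditions (P1)--(P3) form a linear initial-boundary value problem. We solve it by perturbing the case $b=0$. The problem has one growing mode, which we must remove to obtain (P4) for all $t$.

\begin{theorem}\label{thm:profiles}
Let $\mathcal V$ be a two-dimensional space of smooth functions with support in $(0,1)$, equipped with a Euclidean norm. For every sufficiently small $\eps>0$, some $b\in\mathcal V$ with $\|b\|=\eps$ has a profile.
\end{theorem}

In this section $b\in\mathcal V$ and $\eps=\|b\|$ is small. Constants may depend on $\mathcal V$, but not on $b$.

\paragraph{Fixing the intervals}
Let $\Theta_j(y,t)=y+(-1)^jb(t)\sin(4y)$ and $J_j=\partial_y\Theta_j$. Then $\Theta_j(\cdot,t)$ is an odd diffeomorphism from $[-\ell,\ell]$ onto $[-\ell_j(t),\ell_j(t)]$, and $J_j=1$ at $y=\pm\ell$. We take as new unknown the pair $p=(p_0,p_1)$ given by
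\begin{equation}\label{eq:subst}
 p_j(y,t)=e^{\kappa^2t}\,q_j(\Theta_j(y,t),t).
\end{equation}
Let $\mathcal H$ be the space of pairs of even functions in $L^2(-\ell,\ell)$. Let $\mathcal D\subset\mathcal H$ consist of the pairs of $H^2$ functions with
\[ \partial_yp_0(\ell)=-p_1(\ell),\qquad \partial_yp_1(\ell)=-p_0(\ell). \]
We give $\mathcal D$ the $H^2$ norm. Conditions (P1) and (P2) then become
\begin{equation}\label{eq:pde}
 \partial_tp+Bp=N_bp,\qquad p(\cdot,t)\in\mathcal D,
\end{equation}
where $Bp=-\partial_y^2p-\kappa^2p$ and
\[ (N_bp)_j=(J_j^{-2}-1)\,\partial_y^2p_j+\bigl(J_j^{-1}\partial_t\Theta_j-J_j^{-3}\partial_yJ_j\bigr)\,\partial_yp_j. \]
The operator $N_b$ preserves evenness. Its coefficients are smooth, vanish unless $0<t<1$, and are $O(\eps)$ in every fixed $C^k$ norm. Condition (P3) says that $p$ equals $\Phi=(\varphi,\varphi)$ for $t\le0$. Note that $\Phi\in\mathcal D$ and $B\Phi=0$.

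\begin{lemma}\label{lem:spectrum}
The operator $B$ with domain $\mathcal D$ is self-adjoint and has an orthonormal basis of eigenvectors. Exactly one of them has a negative eigenvalue, and it has the form $(\psi,-\psi)$. The others are multiples of $(\cos ky,\pm\cos ky)$, where $k>0$ and $k\tan(k\ell)=\pm1$.
\end{lemma}
\begin{proof}
In terms of the sum $p_0+p_1$ and the difference $p_0-p_1$, the operator splits into two regular Sturm--Liouville operators on $[0,\ell]$. Both have the condition $f'(0)=0$. The sum has $f'(\ell)=-f(\ell)$ and the difference has $f'(\ell)=f(\ell)$. This proves the first claim.

Constants satisfy neither condition at $\ell$. So each eigenfunction is $\cos ky$ or $\cosh ky$ with $k>0$, with eigenvalue $k^2-\kappa^2$ or $-k^2-\kappa^2$ respectively. For the sum, $\cosh ky$ is impossible, and $\cos ky$ requires $k\tan(k\ell)=1$ and thus $k\ge\kappa$. For the difference, $\cos ky$ requires $k\tan(k\ell)=-1$ and thus $k>4>\kappa$. Finally, $\cosh ky$ requires $k\tanh(k\ell)=1$ for the difference, and this equation has exactly one positive solution. \qed
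\end{proof}

\begin{lemma}\label{lem:finite}
For small $\eps$, equation~\eqref{eq:pde} has a solution $p=\Phi+r$ on $[-\ell,\ell]\times[-1,3]$ with $r=0$ for $t\le0$ and $\|r\|_{C^4}=O(\eps)$. The value $r(\cdot,1)\in\mathcal H$ depends continuously on $b$, and replacing $b$ by $-b$ exchanges its two components.
\end{lemma}
\begin{proof}
Let $I=(-1,3)$. Let $\mathcal F$ and $\mathcal E$ consist of the functions that vanish for $t\le0$ in $H^5(I;\mathcal H)$ and in $H^6(I;\mathcal H)\cap H^5(I;\mathcal D)$, respectively.

We claim that $\partial_t+B:\mathcal E\to\mathcal F$ is an isomorphism. Expand in the basis of Lemma~\ref{lem:spectrum}. For an eigenvalue $\mu$, the equation $r'+\mu r=f$ with $r(0)=0$ has the unique solution $r(t)=\int_0^te^{-\mu\tau}f(t-\tau)\,d\tau$. The eigenvalues are bounded below, so the kernel has $L^1(0,3)$ norm at most $C/(1+|\mu|)$. The convolution commutes with $\partial_t$, since $f$ vanishes for $t\le0$. By Young's inequality, $(1+|\mu|)\|r\|_{H^5(I)}\le C\|f\|_{H^5(I)}$. The graph norm of $B$ is equivalent to the norm of $\mathcal D$, so summing squares over the basis bounds $r$ in $H^5(I;\mathcal D)$. The equation then bounds $r$ in $H^6(I;\mathcal H)$. This proves the claim.

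The operator $N_b:\mathcal E\to\mathcal F$ and the element $N_b\Phi\in\mathcal F$ have norm $O(\eps)$ and depend continuously on $b$. By a Neumann series, the equation
\begin{equation}\label{eq:r}
 (\partial_t+B-N_b)\,r=N_b\Phi
\end{equation}
has a unique solution $r\in\mathcal E$. It has norm $O(\eps)$ and depends continuously on $b$. Replacing $b$ by $-b$ exchanges $\Theta_0$ and $\Theta_1$, and by uniqueness it exchanges $r_0$ and $r_1$.

It remains to bound the $C^4$ norm. We show by induction on $\beta$ that $\partial_t^\alpha\partial_y^\beta r$ is $O(\eps)$ in $L^2$ whenever $\alpha+\beta\le6$. For $\beta\le2$ this is the bound in $\mathcal E$. For $\beta\ge3$, solve~\eqref{eq:r} for $\partial_y^2r_j$ and apply $\partial_t^\alpha\partial_y^{\beta-2}$. Apart from a smooth term of size $O(\eps)$, the result involves only derivatives of $r$ of order at most $\beta-1$ in $y$ and at most $5$ in total. This completes the induction. On a rectangle $H^6$ embeds in $C^4$, and the lemma follows. \qed
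\end{proof}

\paragraph{Removing the growing mode}
We now use the second dimension of $\mathcal V$ to keep the solution small for all time.

\begin{proof}[of Theorem~\ref{thm:profiles}]
Let $m(b)$ be the inner product of $r(\cdot,1)$ with $(\psi,-\psi)$. By Lemma~\ref{lem:finite}, this is a continuous odd function on the circle $\|b\|=\eps$. Hence it has a zero, and we fix such a $b$.

Let $e_k$ be the eigenvectors of $B$ and $\mu_k$ their eigenvalues. For $1\le t\le3$ we have $N_b=0$, and therefore
\[ r(\cdot,t)=\sum_k e^{-\mu_k(t-1)}\,\langle r(\cdot,1),e_k\rangle\,e_k. \]
We use this formula for all $t\ge1$, and set $r=0$ for all $t\le0$. Since $m(b)=0$, only eigenvalues $\mu_k\ge0$ occur. By Lemma~\ref{lem:spectrum}, the corresponding $e_k$ are uniformly bounded multiples of cosines, with frequencies that grow linearly in $k$. So for $t\ge2$ the series and its derivatives up to order four converge uniformly, and they are bounded by $C\|r(\cdot,1)\|_{\mathcal H}=O(\eps)$. Thus $p=\Phi+r$ solves~\eqref{eq:pde} for all $t$, and $\|r\|_{C^4}=O(\eps)$ on $[-\ell,\ell]\times\R$.

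Define $q_j$ by~\eqref{eq:subst}. It is $C^4$, even in $\theta$, and satisfies (P1)--(P3). Since $\partial_\theta=J_j^{-1}\partial_y$, we have, uniformly in $y$ and $t$,
\begin{align*}
 e^{\kappa^2t}q_j&=\varphi(y)+O(\eps),\\
 e^{\kappa^2t}w_j&=(\kappa^2-1)\,\varphi(y)+O(\eps),\\
 e^{\kappa^2t}\partial_\theta^2w_j&=-\kappa^2(\kappa^2-1)\,\varphi(y)+O(\eps).
\end{align*}
As $\kappa>1$ and $\varphi\ge\frac12\cos(\pi/4)$ on $[-\ell,\ell]$, condition (P4) holds for small $\eps$. \qed
\end{proof}

\section{Non-existence of measure-tight extensions}\label{sec:measure}

Theorem~\ref{thm:main} suggests passing to one of the stronger notions. Here we show that both ask too much. For scalar data the absolutely minimizing extension is the only candidate, and it can fail to be optimal.

\paragraph{Reduction}
The first two lemmas reduce the problem to measure-tight extensions with $m=1$.

\begin{lemma}\label{lem:power}
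Every power-tight extension is measure-tight.
\end{lemma}
\begin{proof}
Let $v$ be measure-tighter than $u$, with threshold $s$. The function $M=M_u-M_v$ is left-continuous, positive at $s$, and non-negative beyond $s$. So $M\ge\delta>0$ on some interval $[s',s]$ with $0<s'<s$. Hence
\[ \int_U\bigl(|Du|^p-|Dv|^p\bigr)=\int_0^\infty p\lambda^{p-1}M(\lambda)\,d\lambda
   \ge\delta\,\bigl(s^p-(s')^p\bigr)-|U|\,(s')^p. \]
This is positive for large $p$, so $v$ is power-tighter than $u$. \qed
\end{proof}

\begin{lemma}\label{lem:scalar}
Let $g:\partial U\to\R$ be Lipschitz. If $(g,0,\dots,0):\partial U\to\R^m$ has a measure-tight extension, then the absolutely minimizing extension of $g$ is measure-tight among scalar extensions.
\end{lemma}
\begin{proof}
Let $\tilde u$ be a measure-tight extension and let $u$ be its first coordinate. Then $(u,0,\dots,0)$ is also an extension, and $M_u\le M_{\tilde u}$. Since it is not measure-tighter than $\tilde u$, we have $M_u=M_{\tilde u}$. So $u$ is measure-tight among scalar extensions.

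Suppose that $\Lip(u,V)>\lambda_0=\Lip(u,\partial V)$ for an open set $V\subseteq U$. If $|Du|\le\lambda_0$ held almost everywhere in $V$, then cutting a segment at its first and last point on $\partial V$ would give $\Lip(u,V)\le\lambda_0$. Hence for some $s>\lambda_0$ the set $\{x\in V:|Du(x)|\ge s\}$ has positive measure. Replace $u$ on $V$ by a $\lambda_0$-Lipschitz extension of $u|_{\partial V}$. The result $v$ is an extension of $g$, and $Dv=Du$ almost everywhere on $U\setminus V$. For $\lambda\ge s$ we thus have $\{|Dv|\ge\lambda\}=\{|Du|\ge\lambda\}\setminus V$ up to a null set. So $v$ is measure-tighter than $u$, a contradiction. Hence $u$ is the absolutely minimizing extension of $g$. \qed
\end{proof}

\paragraph{Improving Aronsson's function}
Let $n\ge2$ and let $U$ be the unit ball centered at $(2,2,0,\dots,0)$. Aronsson's function~\cite{Aronsson84}
\[ A(x)=\tfrac34\bigl(x_1^{4/3}-x_2^{4/3}\bigr) \]
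is real-analytic near $\overline U$, and $\sum_{j,k}A_{x_j}A_{x_k}A_{x_jx_k}=\frac13-\frac13=0$. It is therefore the absolutely minimizing extension of its boundary values. Its level sets of stretch are unevenly spaced. We gain volume by lowering the stretch where they are far apart and raising it where they are close together.

\begin{lemma}\label{lem:aronsson}
There is an extension $v$ of $A|_{\partial U}$ such that $M_v(\lambda)\le M_A(\lambda)$ for all $\lambda>0$, with strict inequality for some $\lambda$.
\end{lemma}
\begin{proof}
We use coordinates $\rho>0$ and $\xi=(\theta,x_3,\dots,x_n)$, where $x_1=\rho^3\cos^3\theta$, $x_2=\rho^3\sin^3\theta$ and $0<\theta<\pi/2$. Direct computation gives
\[ |\nabla A|=\rho,\qquad \partial_\theta x=-3\rho^2\cos\theta\sin\theta\;\nabla A, \]
and the volume element is $W\,d\rho\,d\xi$ with $W=9\rho^5\cos^2\theta\sin^2\theta$.

Choose a compact coordinate box $K=[\rho_1,\rho_2]\times\Xi$ in $U$ on which $\theta>\pi/4$. Let $\eta(\rho)$ and $\zeta(\xi)$ be smooth, non-negative and not identically zero, with supports in the interiors of $[\rho_1,\rho_2]$ and $\Xi$. Set $f=\eta^2\zeta$ and $v=A+\eps f$ for small $\eps>0$. Then $v=A$ outside $K$. On $K$ we have $|\nabla f|=O(\eta)$, so for a suitable constant $C$
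\[ |\nabla v|\le\rho+\frac{\eps}{\rho}\langle\nabla A,\nabla f\rangle+\frac{\eps^2}{2\rho}|\nabla f|^2
   \le F(\rho,\xi):=\rho+\eps\,\eta(\rho)^2\bigl(G(\rho,\xi)+C\eps\bigr), \]
where $G=-\partial_\theta\zeta/(3\rho^3\cos\theta\sin\theta)$.

For small $\eps$, each $F(\cdot,\xi)$ is an increasing bijection of $[\rho_1,\rho_2]$. This gives $M_v(\lambda)\le M_A(\lambda)$ for $\lambda\notin[\rho_1,\rho_2]$. For $\lambda\in[\rho_1,\rho_2]$, define $\rho_\lambda(\xi)$ by $F(\rho_\lambda,\xi)=\lambda$. Then $|\lambda-\rho_\lambda|=O(\eps)\,\eta(\rho_\lambda)^2$. As $\eta^2$ is Lipschitz, this implies $\eta(\rho_\lambda)^2=(1+O(\eps))\,\eta(\lambda)^2$. Therefore
\[ \lambda-\rho_\lambda(\xi)=\eps\,\eta(\lambda)^2\bigl(G(\lambda,\xi)+O(\eps)\bigr), \]
uniformly in $\lambda$ and $\xi$. Within $K$, the set $\{|\nabla v|\ge\lambda\}$ is contained in $\{\rho\ge\rho_\lambda(\xi)\}$. With a signed inner integral, we obtain
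\begin{align*}
 M_v(\lambda)-M_A(\lambda)&\le\int_\Xi\int_{\rho_\lambda(\xi)}^{\lambda}W\,d\rho\,d\xi
 =\eps\,\eta(\lambda)^2\Bigl(\int_\Xi (GW)(\lambda,\xi)\,d\xi+O(\eps)\Bigr)\\
 &=\eps\,\eta(\lambda)^2\Bigl(3\lambda^2\int_\Xi\zeta\cos2\theta\,d\xi+O(\eps)\Bigr).
\end{align*}
The last step is an integration by parts in $\theta$. The last integral is negative, because $\cos2\theta<0$ on $\Xi$. For small $\eps$ the right-hand side is thus non-positive for all $\lambda\in[\rho_1,\rho_2]$, and negative where $\eta(\lambda)>0$. \qed
\end{proof}

The function $v$ is measure-tighter than $A$. Together with Lemmas~\ref{lem:power} and~\ref{lem:scalar}, this proves our last theorem.

\begin{theorem}\label{thm:measure}
For all $n\ge2$ and $m\ge1$ there is a real-analytic map from the boundary of a ball in $\R^n$ to $\R^m$ that has neither a measure-tight nor a power-tight extension.
\end{theorem}

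\section{Conclusion}\label{sec:conclusion}

We examined the three notions of an optimal vector-valued Lipschitz extension in the work of Sheffield and Smart. Tightness admits too many extensions: each realizing set can be rigid while the passage from one level to the next still leaves a free choice. Measure-tightness and power-tightness admit too few, since for some analytic scalar data no extension has either property. A canonical extension on Euclidean domains therefore needs a different definition.

\paragraph{Future work}
It remains open whether every Lipschitz map on the boundary of a Euclidean domain has a tight extension. Our examples are $C^1$ and depend on the corners of their level curves. We do not know whether two $C^\infty$ tight maps can have the same boundary values.

It would also be useful to identify the limits of $p$-harmonic extensions of our boundary data, for the operator norm and $p\to\infty$. A condition that these limits satisfy along the ties could be the ingredient that tightness lacks.

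\end{document}
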